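# UPPER BOUNDS ON THE RARE TOP DECAY $t\to cl\bar l$ AND ON SINGLE TOP PRODUCTION FROM GLUINO LOOPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive closed-form upper bounds on the one-loop gluino contribution to $t\to ce^+e^-$, $t\to c\nu_i\bar\nu_i$ and $e^+e^-\to t\bar c$ in the unconstrained MSSM. They hold for every complex $6\times6$ up squark mass matrix that leaves the electroweak vacuum stable at tree level. The form factors are bounded without expanding in squark mixing or in external momenta. For squarks heavier than the top quark, the bounds fall as the fourth power of the gluino mass, up to logarithms. For a gluino above 2.2 TeV and squarks above 500 GeV we find $BR(t\to ce^+e^-)<7.5\times10^{-10}$ and $BR(t\to c\sum\nu_i\bar\nu_i)<3.9\times10^{-9}$, compared with the ${\cal O}(10^{-6})$ found previously. An explicit matrix comes within a factor of about six of these values. The single top cross section at $\sqrt s=300$ GeV is below $3.7\times10^{-4}$ fb.

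## I. INTRODUCTION

The high luminosity phase of the Large Hadron Collider (LHC) will deliver several billion top quarks [1], and will test their decays down to very small branching ratios. Flavor changing neutral current (FCNC) decays are a natural target. In the Standard Model (SM) they arise only in loops, with branching ratios between about $10^{-15}$ and $10^{-11}$ [2].

Much larger rates are possible in the Minimal Supersymmetric Standard Model (MSSM), where the two-body decays $t\to c\gamma,cg,cZ$ have been calculated many times [3–5]. Frank and Turan [6] extended the calculation to three-body decays. In the unconstrained MSSM they found branching ratios up to ${\cal O}(10^{-6})$ for $t\to ce^+e^-$ and $t\to c\nu_i\bar\nu_i$, driven by the gluino loop. They also predicted more than ten $e^+e^-\to t\bar c$ events at the International Linear Collider (ILC).

Later work lowered the two-body maxima. Cao *et al.* [7] obtained $1.8\times10^{-6}$ for $t\to cZ$ and $5.2\times10^{-7}$ for $t\to c\gamma$. Behring *et al.* [8] reduced these to $1.0\times10^{-7}$ and $2.1\times10^{-8}$, using gluino loops with a 700 GeV gluino and one flavor changing mass entry. These are the lowest published maxima with non-minimal squark mixing that we know of. The decay $t\to ch$ was reexamined in [9,10].

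All these maxima come from scans over part of the parameter space, and a scan can only estimate a maximum from below. Nor can they simply be rescaled to present mass limits. At fixed mixing parameters $\delta_{LR}$, the $tcZ$ vertex does not decrease when all superpartners are made heavier.

Our goal is to replace the scans of the gluino contribution by an inequality valid for all squark masses, mixings and phases. We assume only a lower limit on the squark masses and a stable vacuum. Several ingredients are known. Stability limits on trilinear couplings go back to [11,12], and the role of two left-right insertions in the $Z$ penguin to [13]. The two were combined numerically for down quarks in [14]. Flavor amplitudes were written as matrix functions in [15]. The new step is to reduce the left-right squark propagator to a $2\times2$ problem at each complex loop momentum, which controls the full amplitude at the physical top mass.

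We proceed as follows. Section II treats the squark sector and Section III bounds the gluino form factors. Sections IV and V apply the bounds to $t\to cl^+l^-$ and $t\to c\nu_i\bar\nu_i$, and Section VI to single top production. We conclude in Section VII.

## II. THE MINIMAL SUPERSYMMETRIC STANDARD MODEL

In the super-CKM basis the up squark mass matrix is

$$
{\cal M}=\begin{pmatrix}L&B^\dagger\\ B&R\end{pmatrix},\qquad {\cal M}\ge M^2 . \tag{2.1}
$$

The Hermitian $3\times3$ blocks $L$ and $R$ include the $F$ and $D$ terms. The complex block $B$ includes the trilinear and $\mu$ terms, and $M$ is a lower limit on the physical masses. We absorb the gluino phase in $B$ and write $m\equiv m_{\tilde g}>0$.

For unit vectors $n_L,n_R$ in generation space, define

$$
\ell=n_L^\dagger Ln_L,\qquad r=n_R^\dagger Rn_R,\qquad b=n_R^\dagger Bn_L .
$$

We first show that, for $\tan\beta>1$, tree-level stability of the electroweak vacuum requires

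$$
|b|^2\le\Lambda^2(\ell+r)\quad\text{for all } n_L,n_R,\qquad \Lambda^2=\kappa m_t^2,\quad \kappa=3 . \tag{2.2}
$$

This is a basis independent form of the condition of [11,12], free of $m_{A^0}$ and $\mu$.

Set both neutral Higgs fields to $x$ times their vacuum values. Take $\tilde u_L=\phi\,n_L$ and $\tilde u_R=\phi\,n_R$ with a common color, so that the color $D$ term vanishes. Choose the phase of $n_R$ so that $b=-|b|$. The potential, measured from the electroweak vacuum, is then

$$
\begin{aligned}
V={}&\frac{g_Z^2}{8}\left[cv^2(x^2-1)-\phi^2\right]^2+\frac{\phi^4\,|n_R^\dagger m_un_L|^2}{v^2\sin^2\beta}\\
&+\phi^2\left[\ell+r-2x|b|+(x^2-1)\left(|m_un_L|^2+|m_un_R|^2\right)\right].
\end{aligned}\tag{2.3}
$$

Here $v=174$ GeV, $c=-\cos2\beta>0$, $g_Z^2=g^2+g'^2$, and $m_u$ is the up quark mass matrix. For $x>1$, choose $\phi^2=cv^2(x^2-1)$. Since $c\le\sin^2\beta$ and $\|m_u\|=m_t$, the requirement $V\ge0$ gives

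$$
\ell+r-2x|b|+3m_t^2(x^2-1)\ge0\qquad (x\ge1). \tag{2.4}
$$

If $|b|\ge3m_t^2$, the choice $x=|b|/3m_t^2$ gives (2.2). Otherwise $x=1$ gives $\ell+r\ge2|b|\ge|b|^2/3m_t^2$, which is again (2.2).

At the reference point of [6], Eq. (2.2) already requires $(\delta_U^{23})_{LR}<0.4$. A long-lived metastable vacuum would allow a larger $\kappa$; the empirical criterion for unmixed flavors has 7.5 in place of 3 [16]. Everything below holds for any $\kappa$ for which (2.2) is assumed.

We now turn (2.2) into a bound on the squark propagator $G(\zeta)=(\zeta+{\cal M})^{-1}$. With $q^2>0$ the dilepton mass squared, let

$$
\mu_0^2=\tfrac14\max(m_t^2,q^2),\quad \bar m^2=m^2-m_t^2,\quad \bar M^2=M^2-\mu_0^2,\quad \bar\Lambda=\Lambda M/\bar M , \tag{2.5}
$$

and assume $\bar m^2,\bar M^2>0$. For $y>0$ define the decreasing functions

$$
\rho(y)=\frac1{y+\bar M^2},\qquad \omega(y)=\frac{\bar\Lambda\,(y+2\bar M^2)}{2\sqrt y\,(y+\bar M^2)^2}. \tag{2.6}
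$$

Then, for every complex $\zeta$ with ${\rm Re}\,\zeta\ge y-\mu_0^2$,

$$
\|G\|\le\rho,\qquad \|G_{LR}\|\le\omega,\qquad \|(G^2)_{LR}\|\le2\omega\rho , \tag{2.7}
$$

and likewise for the $RL$ blocks.

The first inequality follows from (2.1). The third follows from the other two, because $(G^2)_{LR}=G_{LL}G_{LR}+G_{LR}G_{RR}$.

For the second, take a right-handed unit vector $\eta$ and write $G\eta=(w_Ln_L,\,w_Rn_R)$ with $w_{L,R}\ge0$. Projecting $(\zeta+{\cal M})G\eta=\eta$ on $n_L$ and $n_R$ gives

$$
\begin{pmatrix}\zeta+\ell&b^*\\ b&\zeta+r\end{pmatrix}\begin{pmatrix}w_L\\ w_R\end{pmatrix}=\begin{pmatrix}0\\ n_R^\dagger\eta\end{pmatrix}. \tag{2.8}
$$

At $\zeta=0$ this matrix is the restriction of ${\cal M}$ to a plane. Its eigenvalues are therefore $\bar\lambda_{1,2}+\mu_0^2$, with $\bar\lambda_{1,2}\ge\bar M^2$. Put $T=\bar\lambda_1+\bar\lambda_2\ge2\bar M^2$. Eq. (2.2) gives $|b|^2\le\Lambda^2(T+2\mu_0^2)\le\bar\Lambda^2T$. Solving (2.8),

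$$
w_L\le\frac{|b|}{(y+\bar\lambda_1)(y+\bar\lambda_2)}\le\frac{\bar\Lambda\sqrt T}{(y+\bar M^2)(y+T-\bar M^2)}\le\omega(y). \tag{2.9}
$$

The second step uses $(\bar\lambda_1-\bar M^2)(\bar\lambda_2-\bar M^2)\ge0$. The last uses $2\sqrt{yT}\le y+T$ and the fact that $(y+T)/(y+T-\bar M^2)$ decreases with $T$. Since $w_L=\|G_{LR}\eta\|$, this proves (2.7).

No upper limit on the squark masses was needed. Heavy squarks allow a larger $B$, but their propagators make up for it.

## III. THE GLUINO FORM FACTORS

The gluino interaction is

$$
{\cal L}=-\sqrt2\,g_s\sum_i\bar{\tilde g}^a\left(\tilde u_{Li}^\dagger T^aP_L-\tilde u_{Ri}^\dagger T^aP_R\right)u_i+{\rm H.c.} \tag{3.1}
$$

It generates a vertex diagram and two self-energy diagrams for $t(p)\to c(p')V^*(q)$, and no box diagrams. The boson $V$ couples to squarks through ${\cal Q}=g_L-(g_L-g_R)\Pi_R$, where $\Pi_R$ projects on right-handed squarks. For the photon $g_L=g_R=\frac23e$. For the $Z$,

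$$
g_L=g_Z\left(\tfrac12-\tfrac23s_W^2\right),\qquad g_R=-\tfrac23g_Zs_W^2 .
$$

We set $m_c=0$, so the two charm chiralities do not interfere. We treat the left-handed one; the other follows from $L\leftrightarrow R$.

Let $K(\tau)=e^{-\tau{\cal M}}$ and $a=2\alpha_s/3\pi$. Introduce Schwinger parameters $\tau_0$ for the gluino and $\tau_{1,2}$ for the squarks, with $\tau$ their sum. The self-energy term of the effective action is

$$
\begin{aligned}
\Sigma_1\not{\!p}P_L+\Sigma_2P_R=a\int\frac{d\tau_0d\tau_1}{\tau^2}\,&e^{-\tau_0m^2+\tau_0\tau_1p^2/\tau}\\
&\times\langle c_L|K(\tau_1)\left(\frac{\tau_1}{\tau}\not{\!p}P_L|t_L\rangle-mP_R|t_R\rangle\right).
\end{aligned}\tag{3.2}
$$

The vertex diagram has numerator $(\not{\!k}+m)(p+p'-2k)^\mu$. We shift $k$ by $(\tau_1p+\tau_2p')/\tau$ and replace $k^\mu k^\nu$ by $-g^{\mu\nu}/2\tau$. Between on-shell spinors this gives

$$
\begin{aligned}
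\Gamma^\mu={}&{\cal I}_3\big[\langle c_L|K_2{\cal Q}K_1|t_L\rangle\big]\gamma^\mu P_L\\
&+{\cal I}_3\big[\{2\tau_0p^\mu-(\tau_0+\tau_1-\tau_2)q^\mu\}\langle c_L|K_2{\cal Q}K_1|\psi\rangle\big]P_R .
\end{aligned}\tag{3.3}
$$

Here $K_i=K(\tau_i)$, $|\psi\rangle=(\tau_1/\tau)\,m_t|t_L\rangle-m|t_R\rangle$, and

$$
{\cal I}_j[X]=a\int_0^\infty\frac{d^3\tau}{\tau^j}\,e^{-\tau_0m^2+E}X,\qquad E=\frac{\tau_0\tau_1m_t^2+\tau_1\tau_2q^2}{\tau}. \tag{3.4}
$$

These integrals are finite, because the flavor changing matrix elements vanish at $\tau_1=\tau_2=0$. The two self-energy diagrams add

$$
-g_L\left[\Sigma_1(m_t^2)+\frac{\Sigma_2(m_t^2)-\Sigma_2(0)}{m_t}\right]\gamma^\mu P_L .
$$

The total amplitude is thus $g_L$ times a photon amplitude of unit charge, minus $(g_L-g_R)$ times (3.3) with ${\cal Q}\to\Pi_R$. It depends on four form factors:

$$
\begin{aligned}
D&=m_t{\cal I}_3[\tau_0\langle c_L|K_2K_1|\psi\rangle], & F&=m_t{\cal I}_3[(\tau_1-\tau_2)\langle c_L|K_2K_1|\psi\rangle],\\
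N&={\cal I}_3[\langle c_L|K_2\Pi_RK_1|t_L\rangle], & D'&=m_t{\cal I}_3[\tau_0\langle c_L|K_2\Pi_RK_1|\psi\rangle].
\end{aligned}\tag{3.5}
$$

In the photon amplitude the coefficient of $P_R$ is $[2Dp^\mu-(D+F)q^\mu]/m_t$. Current conservation then fixes the coefficient of $\gamma^\mu P_L$ to be $zF-D$, where $z=q^2/m_t^2$.

Terms in $q^\mu$ drop out for massless leptons. For a vertex $X\gamma^\mu P_L+2Yp^\mu P_R/m_t$, the spin sum with the projector $-g_{\mu\nu}+q_\mu q_\nu/q^2$ is

$$
m_t^2|1-z|\left(2|H_T|^2+|H_0|^2/z\right),\qquad H_T=X,\quad H_0=X+(1-z)Y .
$$

The transverse and longitudinal amplitudes are therefore

$$
\begin{aligned}
H_T&=g_L(zF-D)-(g_L-g_R)N,\\
H_0&=g_Lz(F-D)-(g_L-g_R)\left[N+(1-z)D'\right].
\end{aligned}\tag{3.6}
$$

We now bound the four form factors. We repeatedly use one elementary fact: if a Hermitian matrix lies between $0$ and $X$, its off-diagonal elements are at most $X/2$ in modulus. To see this, subtract $X/2$ times the identity.

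We begin with $D$ and $F$. In Feynman parameters, with $\sigma=x_1+x_2=1-x_0$,

$$
\{D,F\}=am_t\int dx_1dx_2\,\{x_0,\;x_1-x_2\}\,\langle c_L|\Delta^{-1}|\psi\rangle , \tag{3.7}
$$

where $\Delta=x_0m^2+\sigma{\cal M}-x_0x_1m_t^2-x_1x_2q^2$. We have $\Delta^{-1}=G(\zeta)/\sigma$, with $\zeta\ge y-\mu_0^2$ and $y=x_0\bar m^2/\sigma$. So (2.7) applies, and

$$
|\langle c_L|\Delta^{-1}|t_L\rangle|\le\frac{1}{2(x_0\bar m^2+\sigma\bar M^2)},\qquad |\langle c_L|\Delta^{-1}|t_R\rangle|\le\frac{\omega(y)}\sigma . \tag{3.8}
$$

Since $\int dx_1dx_2\,x_1=1/6$, the $t_L$ part of $D$ is at most $am_t^2/12\bar m^2$. The $t_R$ part is at most

$$
d_1=am_tm\int_0^1dx_0\,x_0\,\omega=am_tm\int_0^\infty\frac{\bar m^2\,y\,\omega\,dy}{(y+\bar m^2)^3}. \tag{3.9}
$$

For the $t_L$ part of $F$ we use $\int_0^\sigma dx_1\,x_1|x_1-x_2|=\sigma^3/4\le1/4$. This gives the bound $am_t^2f_0/8\bar m^2$, where

$$
f_0=\frac{\ln(1/\xi^2)}{1-\xi^2},\qquad \xi=\frac{\bar M}{\bar m}. \tag{3.10}
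$$

In the $t_R$ part of $F$, only the piece of $\Delta^{-1}$ odd under $x_1\leftrightarrow x_2$ contributes. That piece is $\frac12x_0(x_1-x_2)m_t^2$ times an average of $\Delta^{-2}$ over intermediate values of $\zeta$. Using (2.7) and $\int_0^\sigma dx_1(x_1-x_2)^2=\sigma^3/3$, this part is at most

$$
\frac{am_t^3m}{3}\int_0^1 dx_0\,x_0\,\sigma\,\omega\rho\le\frac{m_t^2}{3\bar M^2}\,d_1 . \tag{3.11}
$$

In $N$ and $D'$ the two squark propagators cannot be combined. We use instead the Gaussian identity

$$
\frac{e^E}{\tau^j}=\int\frac{d^{2j}k}{\pi^j}\exp\Big[-\sum_{i=0}^2\tau_i(k+P_i)^2\Big]. \tag{3.12}
$$

The complex Euclidean vectors satisfy $P_1-P_0=(ip^0,\vec p\,)$ and $P_2-P_0=(ip'^0,\vec p\,')$. We are free to shift all of them, and choose imaginary parts $\pm q^0/2$ for the squarks and $-(p^0+p'^0)/2$ for the gluino.

For the decay we work in the top rest frame, where their sizes are at most $m_t/2$ and $3m_t/4$. For production we work in the center of mass frame, where they are $\sqrt{q^2}/2$ and at most $m_t/2$. In both cases, with $y_i=|k+{\rm Re}\,P_i|^2$,

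$$
{\rm Re}(k+P_{1,2})^2\ge y_{1,2}-\mu_0^2,\qquad |(k+P_0)^2+m^2|\ge y_0+\bar m^2 . \tag{3.13}
$$

The $\tau_i$ integrals now give propagators, squared when a factor $\tau_i$ is present. By (2.7) and (3.13), each is bounded by a decreasing function of its own $y_i$.

The integral of a product of such functions is largest when their centers coincide. This is the Hardy–Littlewood rearrangement inequality. It follows by writing each factor as a superposition of indicator functions of balls, since an intersection of balls has at most the volume of the smallest. We may therefore set every $y_i=y$ and integrate with the measure $y^{j-1}dy/(j-1)!$.

The $t_R$ part of $D'$ contains $G_{LR}G_{RR}$, and is at most

$$
d_2=\frac{am_tm}{2}\int_0^\infty\frac{y^2\,\omega\rho\,dy}{(y+\bar m^2)^2}. \tag{3.14}
$$

Let $N_0$ be any upper bound on $\frac a2\int_0^\infty y^2\omega^2dy/(y+\bar m^2)$. From $y\rho\le1$ and $y\rho^2\le1/4\bar M^2$ we get

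$$
\begin{aligned}
m_t^2\left|{\cal I}_4[\tau_0\tau_1\langle c_L|K_2\Pi_RK_1|t_L\rangle]\right|&\le\frac{am_t^2}{6}\int\frac{2y^3\omega^2\rho\,dy}{(y+\bar m^2)^2}\le\frac{2m_t^2}{3\bar m^2}N_0,\\
q^2\left|{\cal I}_4[\tau_1\tau_2\langle c_L|K_2\Pi_RK_1|t_L\rangle]\right|&\le\frac{aq^2}{6}\int\frac{4y^3\omega^2\rho^2dy}{y+\bar m^2}\le\frac{q^2}{3\bar M^2}N_0 .
\end{aligned}\tag{3.15}
$$

The first line bounds the $t_L$ part of $D'$.

For $N$ we write $e^E=1+E\int_0^1e^{\theta E}d\theta$. The first term gives the $ct$ element of

$$
\frac a2\int_0^\infty\frac{y^2dy}{y+m^2}\,G_{LR}(y)\,G_{LR}(y)^\dagger . \tag{3.16}
$$

This matrix lies between $0$ and $N_0$, so the element is at most $N_0/2$. The second term is bounded by the sum of the two lines of (3.15). They still hold after $E\to\theta E$, which only scales down the external momenta.

It remains to do the integrals. Eqs. (3.9) and (3.14) follow by differentiating

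$$
\int_0^\infty\frac{\sqrt y\,dy}{(y+\bar m^2)(y+\bar M^2)}=\frac{\pi}{\bar m+\bar M}
$$

with respect to the masses. The result is

$$
d_i=\frac{a\,m_t\,m\,\bar\Lambda}{\bar m^3}f_i,\qquad f_1=\frac{\pi}{16}\,\frac{3+8\xi+2\xi^2}{(1+\xi)^4},\qquad f_2=\frac{\pi}{32}\,\frac{4+7\xi}{(1+\xi)^4}. \tag{3.17}
$$

With $u=y/\bar M^2$, the integral that $N_0$ must bound is

$$
\frac{a\bar\Lambda^2}{8\bar m^2}\int_0^\infty\frac{du}{1+\xi^2u}\left[\frac1{1+u}+\frac{u^2+u-1}{(1+u)^4}\right].
$$

The first term gives $f_0$. The second changes sign once, from negative to positive, and its unweighted integral is $1/6$. The weight is decreasing and at most one, so this term gives at most $1/6$. We may thus take

$$
N_0=\frac{a\bar\Lambda^2}{8\bar m^2}\left(f_0+\frac16\right). \tag{3.18}
$$

Collecting terms, we reach our main result. **For every squark mass matrix satisfying (2.1) and (2.2), and for either charm chirality,**

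$$
\begin{aligned}
|D|&\le\bar D=d_1+\frac{a\,m_t^2}{12\bar m^2}, & |F|&\le\bar F=\frac{a\,m_t^2}{8\bar m^2}f_0+\frac{m_t^2}{3\bar M^2}d_1,\\
|D'|&\le\bar D'=d_2+\frac{2m_t^2}{3\bar m^2}N_0, & |N|&\le\bar N=\left(\frac12+\frac{q^2}{3\bar M^2}+\frac{2m_t^2}{3\bar m^2}\right)N_0 .
\end{aligned}\tag{3.19}
$$

Note that $f_1\le3\pi/16$ and $f_2\le\pi/8$. For $m\gg M\gtrsim m_t$, every decay form factor is therefore at most of order $a\,(m_t^2/m^2)\ln(m^2/M^2)$. The gluino mass alone sets the power suppression, even when some squarks are light. The functions $\xi^2f_i(\xi)$ increase for $\xi\le2$, so in that range the bounds decrease with $m$ at fixed $M$.

## IV. $t\to cl^+l^-$ IN THE MSSM

For light leptons the spectrum is

$$
\frac{d\Gamma}{dq^2}=\frac{m_tq^2(1-z)^2}{768\pi^3}\sum_{A,A'}\left(2|{\cal H}_T|^2+\frac{|{\cal H}_0|^2}{z}\right),\qquad 
{\cal H}=\sum_{V=\gamma,Z}\frac{g^V_{lA'}H^V}{q^2-M_V^2+iM_V\Gamma_V}, \tag{4.1}
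$$

where $A$ and $A'$ are the charm and lepton chiralities. Eqs. (3.6) and (3.19) bound it at every $q^2$. At the two poles they give

$$
\Gamma(t\to c\gamma)\le\frac{m_t}{8\pi}\left(\tfrac23e\right)^2\bar D^2 \tag{4.2}
$$

and, with $z=M_Z^2/m_t^2$,

$$
\begin{aligned}
\Gamma(t\to cZ)\le\frac{m_t(1-z)^2}{32\pi}\sum_{A=L,R}\Big\{&2\left[|g_A|(\bar D+z\bar F)+\tfrac{g_Z}2\bar N\right]^2\\
&+\frac1z\left[|g_A|z(\bar D+\bar F)+\tfrac{g_Z}2\left(\bar N+(1-z)\bar D'\right)\right]^2\Big\}.
\end{aligned}\tag{4.3}
$$

To integrate the photon term we include the threshold factor $(1+2m_l^2/q^2)\sqrt{1-4m_l^2/q^2}$. In the decay region $\bar D$ and $\bar F$ do not depend on $q^2$. Up to terms of order $m_l^2/m_t^2$ we find

$$
\Gamma_{\gamma^*}\le\frac{\alpha}{3\pi}\,\frac{m_t}{8\pi}\left(\tfrac23e\right)^2\left[\bar D^2\left(\ln\frac{m_t^2}{m_l^2}-3\right)+\bar D\bar F+\frac{\bar F^2}4\right]. \tag{4.4}
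$$

After the sum over lepton chiralities, the $\gamma$–$Z$ interference involves only the vector coupling of the $Z$. By the Cauchy–Schwarz inequality it is at most $|g_V|/\sqrt{g_V^2+g_A^2}<0.08$ times the sum of the two squared terms. In the narrow width approximation for the $Z$, accurate to ${\cal O}(\Gamma_Z/M_Z)$,

$$
\Gamma(t\to cl^+l^-)\le1.08\left[\Gamma_{\gamma^*}+BR(Z\to l^+l^-)\,\Gamma(t\to cZ)\right]. \tag{4.5}
$$

For the numerical values we take

$$
\begin{gathered}
m_t=172.5\ {\rm GeV},\quad \Gamma_t=1.32\ {\rm GeV},\quad M_Z=91.19\ {\rm GeV},\quad s_W^2=0.231,\\
\alpha=1/128,\quad \alpha_s(1\ {\rm TeV})=0.09,\quad \kappa=3,\quad BR(Z\to e^+e^-)=0.0336 .
\end{gathered}\tag{4.6}
$$

Using the pole mass in $\Lambda$, rather than the smaller running mass, only weakens the bounds. For $\kappa>3$ all rates grow by at most $(\kappa/3)^2$.

Table I follows by substitution in these formulas. The first three rows use the LHC gluino limit of about 2.2 TeV for a light neutralino [17]. They range from the very weak squark limit assumed in [9] to the usual stop limit. The last row represents a compressed spectrum. Each row also covers all heavier gluinos and squarks.

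**TABLE I.** Upper bounds on the gluino contribution, with branching ratios rounded up. Masses are in TeV. Form factors are in units of $10^{-3}a$, with $\bar N$ taken at $q^2=M_Z^2$.

| $m$ | $M$ | $\bar D$ | $\bar F$ | $\bar N$ | $\bar D'$ | $BR(c\gamma)$ | $BR(cZ)$ | $BR(ce^+e^-)$ | $BR(c\sum\nu\bar\nu)$ |
|---|---|---|---|---|---|---|---|---|---|
| 2.2 | 0.2 | 6.78 | 5.80 | 8.73 | 3.96 | $3.8\times10^{-9}$ | $6.7\times10^{-8}$ | $2.5\times10^{-9}$ | $1.4\times10^{-8}$ |
| 2.2 | 0.5 | 5.18 | 2.62 | 4.08 | 2.69 | $2.3\times10^{-9}$ | $2.0\times10^{-8}$ | $7.5\times10^{-10}$ | $3.9\times10^{-9}$ |
| 2.2 | 1.2 | 3.47 | 1.35 | 2.23 | 1.47 | $1.0\times10^{-9}$ | $6.3\times10^{-9}$ | $2.5\times10^{-10}$ | $1.3\times10^{-9}$ |
| 1.2 | 1.2 | 7.62 | 2.66 | 4.76 | 2.60 | $4.8\times10^{-9}$ | $2.8\times10^{-8}$ | $1.1\times10^{-9}$ | $5.5\times10^{-9}$ |

Every $ce^+e^-$ entry is at least 400 times smaller than the $10^{-6}$ of [6]. Every two-body entry is below the maximum of [8], by factors of 16 and 21 in the third row. The heavier gluino is what lowers the numbers. Eq. (3.19) is what guarantees this decrease for all flavor structures, without appeal to $B$ physics or the Higgs mass.

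To see how much room is left, take

$$
L=R=(M^2+b)\,{\bf 1},\qquad B=b\,nn^\dagger,\qquad n=\tfrac1{\sqrt2}(0,1,1)^T,\qquad b^2=2\Lambda^2(M^2+b),
$$

with $b>0$. This matrix satisfies (2.1) and (2.2).[^1] Put $\lambda_1=M^2$ and $\lambda_2=M^2+2b$. At lowest order in the external momenta, the dominant terms for both chiralities are

$$
\begin{aligned}
N&=\frac{ab^2}{4}\int_0^\infty\frac{y^2dy}{(y+m^2)(y+\lambda_1)^2(y+\lambda_2)^2},\\
D=2D'&=\frac{a\,m_tm\,b}{2}\int_0^\infty\frac{m^2y\,dy}{(y+m^2)^3(y+\lambda_1)(y+\lambda_2)} .
\end{aligned}\tag{4.7}
$$

For the second row of Table I, $b=0.319\ {\rm TeV}^2$, $N=2.13\times10^{-3}a$ and $D=1.75\times10^{-3}a$. This gives

$$
BR(t\to cZ)\simeq3.4\times10^{-9},\qquad BR(t\to ce^+e^-)\simeq1.2\times10^{-10},
$$

about six times below the bounds. Taking instead $B_{ct}=B_{tc}=b$ as the only nonzero entries doubles $D$. Then $BR(t\to c\gamma)\simeq1.0\times10^{-9}$, about half of its bound. Finally, $N$ in (4.7) falls as $1/m^2$ at large $m$, so the power in (3.19) cannot be improved.

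The $ce^+e^-$ entries also bound the photon and $Z$ contributions for muons and taus, since (4.4) decreases with $m_l$. Higgs exchange is negligible for electrons, but not for the heavier leptons, and we have not bounded it. The scan maximum $BR(t\to ch)=3\times10^{-6}$ of [9] would add about $7\times10^{-10}$ for $\mu^+\mu^-$ and $2\times10^{-7}$ for $\tau^+\tau^-$.

[^1]: Eq. (2.2) is necessary for stability but not sufficient. The example measures how sharp (3.19) is under its own assumptions.

## V. $t\to c\nu_i\bar\nu_i$

The gluino loop contributes to the neutrino mode only through the $Z$. Eq. (4.1) applies without the photon term. Summing over the three families in the narrow width approximation,

$$
BR\Big(t\to c\sum_i\nu_i\bar\nu_i\Big)=0.200\;BR(t\to cZ). \tag{5.1}
$$

With (4.3) this gives the last column of Table I. For squarks above 500 GeV and a gluino above 2.2 TeV, the bound is about 250 times below the value reached in [6]. The matrix used in (4.7) gives $7\times10^{-10}$.

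## VI. PRODUCTION OF SINGLE TOP IN $e^+e^-\to t\bar c$

The bounds (3.19) also hold at $q^2=s>m_t^2$, provided $\sqrt s<2M$. Crossing (4.1), the unpolarized cross section is

$$
\sigma(t\bar c+\bar tc)=\frac{s}{16\pi}\left(1-\frac1z\right)^2\sum_{A,A'}\left(2|{\cal H}_T|^2+\frac{|{\cal H}_0|^2}{z}\right). \tag{6.1}
$$

Away from the $Z$ pole, define

$$
c_{AA'}=\left|-\frac{2e^2}{3s}+\frac{g_A\,g^Z_{eA'}}{s-M_Z^2}\right|,\qquad c'_{A'}=\frac{g_Z\,|g^Z_{eA'}|}{2(s-M_Z^2)},
$$

where $g_A$ is the $Z$ coupling of the up quarks. Then (3.6) gives

$$
\begin{aligned}
|{\cal H}_T|&\le c_{AA'}(\bar D+z\bar F)+c'_{A'}\bar N,\\
|{\cal H}_0|&\le c_{AA'}\,z(\bar D+\bar F)+c'_{A'}\left[\bar N+(z-1)\bar D'\right],
\end{aligned}\tag{6.2}
$$

with the barred quantities evaluated at $\mu_0^2=s/4$.

We take $\sqrt s=300$ GeV, below the $t\bar t$ threshold, where [6] found $\sigma\simeq0.025$ fb. For the masses in the last three rows of Table I we obtain, in order,

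$$
\sigma<3.7\times10^{-4}\ {\rm fb},\qquad 1.1\times10^{-4}\ {\rm fb},\qquad 4.7\times10^{-4}\ {\rm fb}. \tag{6.3}
$$

With $500\ {\rm fb}^{-1}$, gluino loops thus give fewer than 0.25 events before any cuts, instead of more than ten.

The decay is also out of reach. The present limit on $BR(t\to ce^+e^-)$ is $2.1\times10^{-4}$, and the high luminosity LHC and a 100 TeV collider may together improve it by about three orders of magnitude [18]. That is still far above every $ce^+e^-$ entry of Table I.

## VII. SUMMARY AND CONCLUSION

We have bounded the complete one-loop gluino contribution to the $tc\gamma$ and $tcZ$ vertices in closed form. The bounds hold for arbitrary squark masses above a lower limit, arbitrary mixing among three generations and arbitrary phases. They rest on the tree-level stability condition (2.2), and are valid to all orders in the mixing and in the external momenta. The rates are at most of order $(m_t/m_{\tilde g})^4$ times a squared logarithm, and this power is optimal.

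For a gluino above 2.2 TeV and squarks above 500 GeV, the branching ratios cannot exceed $7.5\times10^{-10}$ for $t\to ce^+e^-$ and $3.9\times10^{-9}$ for $t\to c\sum\nu_i\bar\nu_i$. The two-body rates lie below the lowest earlier scan maxima known to us. Single top production at 300 GeV stays below one event in $500\ {\rm fb}^{-1}$.

These are not bounds on the full MSSM amplitude. We have not treated chargino, neutralino or charged Higgs loops. They were subleading for the light gluino of [6], but they do not decouple with the gluino mass and need not be subleading today. Neutral Higgs exchange for muons and taus is also left open. Under our assumptions, the mechanism behind the large rates of [6] is excluded as the source of an observable $t\to ce^+e^-$ signal, whatever the flavor structure of the squarks.
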